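\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\negi}{neg}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Gr}{Gr}

\title{\textbf{Real Rank Geometry above the Generic Rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Real tensors of order three can have arbitrarily many typical ranks.
For triples of skew-symmetric $n \times n$-matrices, with $n$ divisible by four,
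they are the integers from $3n/4$ to $n$. In the top third of this range we
describe the real rank loci exactly, by the inertia of one symmetric matrix,
and we find their algebraic boundary. We also determine the typical ranks in two
families of Hermitian tensors, answering a question of Nie and Yang.
\end{abstract}

\section{Introduction}

Almost all complex tensors of a given format have the same rank.
Over the real numbers, several ranks can occur on sets with non-empty interior.
These are the {\em typical ranks}. The two basic problems are to list them, and to
describe by inequalities the regions where they occur. We solve the first
problem for three infinite families of tensors of order three and four.
In one family we solve the second problem for about a third of the typical ranks.

Here is the smallest example. Let $T = (T_0,T_1,T_2)$ be a general triple of real
skew-symmetric $4 \times 4$-matrices. Its real rank is the least number of real
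skew-symmetric matrices of rank two whose span contains $T_0,T_1,T_2$.
Matrices of rank two are zeros of the Pfaffian, a quadratic form of
signature $(3,3)$. So $T$ has real rank three exactly when the conic
\begin{equation}
\label{eq:conic}
\Pf(x_0T_0+x_1T_1+x_2T_2) \,=\, 0
\end{equation}
has real points. Otherwise the real rank is four, because the $T_a$ lie in a four-dimensional
space on which the Pfaffian is indefinite, and such a space is spanned by zeros of the Pfaffian.

The geometric setting is that of Blekherman and Sinn \cite{BS}. Let $X \subset \PP^N$ be
a real projective variety. The {\em real rank $r$ locus} $\rho_r(X)$ is the Euclidean closure
of the set of sums of $r$ real points of the cone over $X$. Seigal and Sturmfels \cite{SS}
described $\rho_2(X)$ for Segre and Veronese varieties by hyperdeterminantal
inequalities, and they identified its algebraic boundary. We seek descriptions of the same kind
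for large $r$, where the loci $\rho_r(X)$ are full-dimensional.

The typical ranks form an interval that starts at the generic complex rank
and ends no later than at twice that number \cite{BBO, BT}. Blekherman \cite{Ble} showed that
the interval is long for binary forms of high degree. For tensors of bounded order the known
intervals are short. For instance, $2 \times n \times n$-tensors have typical ranks $n$ and $n+1$
\cite{tBK}; see \cite{CBDC} for tables. To our knowledge, no family of tensor
spaces of bounded order, with or without symmetry, was known to have unboundedly many typical ranks.

Our main example extends (\ref{eq:conic}). A {\em net} is a triple $T = (T_0,T_1,T_2)$ of
skew-symmetric $n \times n$-matrices, and $X = \PP^2 \times \Gr(2,n)$ is the variety of nets of rank one.
The matrix
\begin{equation}
\label{eq:koszul}
K(T) \,\,=\,\, \begin{pmatrix} 0 & T_2 & -T_1 \\ -T_2 & 0 & T_0 \\ T_1 & -T_0 & 0 \end{pmatrix}
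\end{equation}
is a version of Strassen's equations \cite{Str}. Its minors were used in \cite{AW, DHO} to study
the complex secant varieties of $X$. Since $K(T)$ is symmetric, it has an inertia when $T$ is real.
We shall see that, for high ranks, this inertia determines the real border rank of $T$.

The paper is organized as follows. Section~\ref{sec:varieties} records how inertia bounds
real rank for an arbitrary variety. In Section~\ref{sec:nets} we show that the typical ranks of
nets are $3n/4, \ldots, n$ when four divides $n$ (Theorem~\ref{thm:typical}).
Section~\ref{sec:locus} contains our main result, Theorem~\ref{thm:main}: for even $n$ and
$r \geq (11n+6)/12$, a net lies in $\rho_r(X)$ if and only if $K(T)$ has at most $2r$
eigenvalues of each sign. The algebraic boundary is found in Corollary~\ref{cor:boundary}.
In Section~\ref{sec:hermitian} we show, for even $n$, that triples of Hermitian matrices have
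typical ranks $3n/2,\ldots,2n$ and that Hermitian operators on $\CC^2 \otimes \CC^n$ have
typical ranks $2n,\ldots,3n$. Real biquadratic forms have unboundedly many typical ranks as well.

Two questions are left open. We do not describe $\rho_r(X)$ for the lower typical ranks of nets.
Also, all our tensors have some symmetry. We do not decide whether real
tensors without symmetry can have more than two typical ranks.

\section{Projective Varieties} \label{sec:varieties}

Let $X \subset \PP^N$ be an irreducible real variety that spans $\PP^N$ and whose real points are Zariski dense.
We work in $\RR^{N+1}$ and write $\hat X_\RR$ for the real cone over $X$. The {\em real rank} of $T$ is the least
number of vectors in $\hat X_\RR$ with sum $T$. The {\em real border rank} of $T$ is the least $r$ with
$T \in \rho_r(X)$. The {\em generic rank} is the complex rank of a general point in $\CC^{N+1}$.

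\begin{theorem}[{\cite[Theorem 2]{BT}, \cite[Theorem 1.1]{BBO}}] \label{thm:interval}
The smallest typical rank is the generic rank. Every integer between
the smallest and the largest typical rank is typical.
\end{theorem}

The sets of constant real rank are semi-algebraic. Hence the largest typical rank is the least $r$ with
$\rho_r(X) = \RR^{N+1}$. In other words, it is the maximal real border rank.

For a real quadratic form or a Hermitian form $q$, let $\pos(q)$ and $\negi(q)$ be the numbers of
positive and negative eigenvalues. Both are subadditive, and neither drops under small perturbations.

\begin{lemma} \label{lem:inertia}
Let $Q$ be a linear map from $\RR^{N+1}$ to a space of real quadratic forms. Suppose that $\pos Q(x) \leq e$
for all $x \in \hat X_\RR$. Then $\pos Q(T) \leq er$ and $\negi Q(T) \leq er$ for all $T \in \rho_r(X)$.
\end{lemma}

\begin{proof}
The first inequality holds for sums of $r$ vectors in $\hat X_\RR$ by subadditivity, and it is a closed condition.
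The second is the first applied to $-T$.
\end{proof}

Bounds of this kind are familiar for catalecticant matrices \cite[\S 4]{BBO}, for symmetric
matrix completion \cite{BBL}, and for normal completions of matrices \cite[\S 1]{WW}.
The lemma produces new typical ranks whenever its bound exceeds the generic rank.

\begin{example}
Let $X = \Gr(4,8)$. A four-form $T$ on $\RR^8$ defines the quadratic form $\xi \mapsto \xi \wedge \xi \wedge T$ on two-forms.
Its inertia is $(3,3)$ when $T$ is decomposable. For the Cayley form it has $21$ eigenvalues of one sign \cite[\S 10.5]{Joy}.
The generic rank is five \cite{BDG}, so $5$, $6$ and $7$ are all typical ranks.
\end{example}

\section{Nets of Skew-Symmetric Matrices} \label{sec:nets}

In this section and the next, $V = \RR^n$ and $X = \PP^2 \times \Gr(2,n)$. We regard a net as a triple of alternating forms on $V$.
The nets of rank one are $p \otimes (\alpha \wedge \beta)$, where $p \in \RR^3$ and $\alpha,\beta \in V^*$.
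Up to a factor of two, the matrix $K(T)$ represents the following quadratic form on $V^3$:
\begin{equation}
\label{eq:q}
q_T(u_0,u_1,u_2) \,\,=\,\, T_0(u_1,u_2) + T_1(u_2,u_0) + T_2(u_0,u_1).
\end{equation}

\begin{theorem} \label{thm:typical}
Let $n$ be divisible by four. The typical ranks of nets of real skew-symmetric $n \times n$-matrices
are precisely the integers $\,3n/4,\, 3n/4+1, \ldots, n$.
\end{theorem}

We begin with the lower bound on real border rank.

\begin{lemma} \label{lem:necessary}
If $T \in \rho_r(X)$ then $\pos K(T) \leq 2r$ and $\negi K(T) \leq 2r$.
\end{lemma}

\begin{proof}
For $T = p \otimes (\alpha \wedge \beta)$, the form $q_T$ is the determinant of the $3 \times 3$-matrix with rows
$p$, $(\alpha(u_a))_a$ and $(\beta(u_a))_a$. After a change of basis in $\RR^3$ this becomes
$\alpha(u_1)\beta(u_2) - \alpha(u_2)\beta(u_1)$, which has inertia $(2,2)$. Now apply Lemma~\ref{lem:inertia}.
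\end{proof}

\begin{example} \label{ex:quaternion}
Let four divide $n$. Choose skew-symmetric orthogonal operators $J_0,J_1,J_2$ on $V$ that multiply like
the quaternions $i,j,k$. The {\em quaternion net} is $T_a(u,v) = \langle J_a u, v\rangle$. Set $v_a = J_a u_a$. Then
$\langle v_1,v_2 \rangle = \langle -J_2J_1 u_1,u_2 \rangle = T_0(u_1,u_2)$, and similarly for the other two terms in (\ref{eq:q}). Therefore
$$ 2 q_T \,\,=\,\, \|v_0+v_1+v_2\|^2 - \|v_0\|^2 - \|v_1\|^2 - \|v_2\|^2 . $$
This form has $n$ positive and $2n$ negative eigenvalues. So $T$ has real border rank at least $n$.
\end{example}

\begin{proposition} \label{prop:generic}
If $n = 4m$ then the generic rank of nets is $3m$.
\end{proposition}

\begin{proof}
The matrix $K(T)$ has rank four on $X$, and it has rank $3n$ for general $T$ by Example~\ref{ex:quaternion}.
So the generic rank is at least $3m$. By Terracini's Lemma, it remains to find $3m$ points of $X$
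whose tangent spaces span the ambient space. We place them over the sides of a triangle in $\PP^2$.

Let $E = E_2 \oplus \cdots \oplus E_{m+1}$ be a direct sum of $m$ planes. Identify $V^*$ with $E^3$ modulo the diagonal.
The three inclusions $\iota_a : E \to V^*$ sum to zero, and any two have complementary images.
We read the index $a$ modulo three, and we take the points
$$ (e_{a+1} + c\, e_{a+2}) \otimes {\textstyle \bigwedge^2} \iota_a (E_c) \qquad \hbox{for $a = 0,1,2$ and $c = 2,\ldots,m+1$.} $$
A linear functional on nets is a triple $(F_0,F_1,F_2)$ of alternating forms on $V^*$. Suppose it annihilates
the tangent spaces at these points. Then all three forms vanish on each plane $\iota_a(E_c)$, and
\begin{equation}
\label{eq:tangent}
(F_{a+1} + c\, F_{a+2})(\iota_a x, \,\cdot\,) \,=\, 0 \qquad \hbox{for all $x \in E_c$.}
\end{equation}
Let $x \in E_c$ and $y \in E_{c'}$. If $c \neq c'$ then (\ref{eq:tangent}), applied to both $x$ and $y$, shows that $F_{a+1}$ and
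$F_{a+2}$ vanish at $(\iota_a x, \iota_a y)$. Hence these two forms vanish on all of $\iota_a(E)$. It follows that $F_a$ is determined by the
bilinear form $b_a(x,y) = F_a(\iota_{a+1}x, \iota_{a+2}y)$ on $E$.

Now let $c$ and $c'$ be arbitrary. Since $\iota_{a+1} = -\iota_a - \iota_{a+2}$, we have
$F_{a+1}(\iota_a x,\iota_{a+1}y) = b_{a+1}(y,x)$. Evaluating (\ref{eq:tangent}) at $\iota_{a+1}y$ therefore gives
$$ b_{a+1}(y,x) \,=\, -c\, b_{a+2}(x,y). $$
Six applications of this identity give $b_a(y,x) = (cc')^3\, b_a(y,x)$. As $cc' > 1$, all $b_a$ vanish, and so does the functional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
By Theorem~\ref{thm:interval}, Example~\ref{ex:quaternion} and Proposition~\ref{prop:generic}, it remains to show
that every net lies in $\rho_n(X)$. For $n=4$ we saw this in the Introduction.
The form $q_T$ vanishes on $V \oplus 0 \oplus 0$, so it has at most $2n$ eigenvalues of each sign.
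For $n \geq 8$ the claim is thus the case $r=n$ of Theorem~\ref{thm:main} below.
\end{proof}

\begin{remark}
In \cite{SS}, real rank exceeds complex rank because a decomposition contains a conjugate pair of points.
The cause is different here. The real part of a complex quadratic form of rank four has at most four
eigenvalues of each sign. Hence Lemma~\ref{lem:necessary} holds for every decomposition with $r$ terms that is invariant under conjugation.
General nets near the quaternion net have complex rank $3n/4$, but they have no invariant decomposition with fewer than $n$ terms.
\end{remark}

\section{The Real Rank Loci and their Boundary} \label{sec:locus}

We now prove the converse of Lemma~\ref{lem:necessary} for high ranks. No genericity is assumed.

\begin{theorem} \label{thm:main}
Let $n$ be even and $(11n+6)/12 \leq r \leq n$. A net $T$ of real skew-symmetric $n \times n$-matrices has real border rank at most $r$
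if and only if $K(T)$ has at most $2r$ eigenvalues of each sign. In symbols,
$$ \rho_r(X) \,\,=\,\, \bigl\{\, T \,:\, \pos K(T) \leq 2r \,\hbox{ and }\, \negi K(T) \leq 2r \,\bigr\}. $$
\end{theorem}

The plan is to write $T$ as a sum of two nets. The first is block diagonal and accounts for $T_0$.
The second is a pencil $(0,P_1,P_2)$. The inertia hypothesis lets us give this pencil a large kernel $N$.
We then move the blocks so that the pencil on $V/N$ acquires real eigenvalues, without adding a term.
The first lemma finds $N$.

\begin{lemma} \label{lem:N}
Let $n$ be even, and suppose that $K(T)$ has at most $2n-2j$ eigenvalues of each sign. Let $Z = \ker T_0$, and suppose that
$2t := 2j - \dim Z$ is non-negative. There are a subspace $N \subset V$ of dimension $2t$ and linear maps $\theta_1,\theta_2 : N \to V$ such that,
for all $u \in N$,
\begin{equation}
\label{eq:theta}
T_1(u,\cdot) = T_0(\theta_1 u,\cdot), \qquad T_2(u,\cdot) = T_0(\theta_2 u,\cdot), \qquad T_0(\theta_1 u,\theta_2 u) = 0.
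\end{equation}
\end{lemma}

\begin{proof}
All maximal subspaces on which $q_T$ vanishes have the same dimension, namely
$3n - \max(\pos q_T, \negi q_T) \geq n+2j$. The form $q_T$ vanishes on $I_0 = 0 \oplus V \oplus Z$.
Hence it vanishes on some subspace $I \supseteq I_0$ of dimension $n+2j$.
Each $(u_0,u_1,u_2) \in I$ is orthogonal to $I_0$. This means that
$$ T_2(u_0,\cdot) = T_0(u_2,\cdot) \qquad \hbox{and} \qquad T_1(u_0,Z) = 0. $$
The first equation shows that the projection $(u_0,u_1,u_2) \mapsto u_0$ has kernel $I_0$ on $I$. Its image $N$
has dimension $2t$. Choose a linear section of the form $u \mapsto (u,0,\theta_2 u)$. The second equation shows that
$\theta_1$ exists. Finally, $0 = q_T(u,0,\theta_2 u) = T_1(\theta_2 u,u) = -T_0(\theta_1 u,\theta_2 u)$.
\end{proof}

The second lemma is a variant of pole placement in control theory. The idea of making the eigenvalues of a pencil real
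by a perturbation of low rank is standard; see \cite{tBK, WJ}. We need it for a restricted family of perturbations.

\begin{lemma} \label{lem:poles}
Let $W$ and $\Gamma$ be real vector spaces with $\dim W = 2m \geq 4$ and $\dim \Gamma \geq m+1$.
Fix a non-zero $\alpha \in W^*$ and linear maps $\beta_1,\beta_2 : \Gamma \to W^*$. For $(\lambda,\mu) \neq (0,0)$, consider the map
$\Gamma \to (\ker \alpha)^*$ induced by $\lambda \beta_1 + \mu \beta_2$. Suppose that it is never zero, and that it is injective
except for finitely many ratios $(\lambda:\mu)$, all with $\lambda \mu \neq 0$.
Then, for a general pair $(P_1,P_2)$ of alternating forms on $W$, there is $\gamma \in \Gamma$ such that the pencil
$$ \bigl(\, P_1 - \alpha \wedge \beta_1(\gamma), \,\, P_2 - \alpha \wedge \beta_2(\gamma) \,\bigr) $$
has real rank at most $m$.
\end{lemma}

\begin{proof}
Put $P(s) = P_1 + sP_2$. For $\beta \in W^*$, the identity
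$(P - \alpha \wedge \beta)^m = P^m - m\, \alpha \wedge \beta \wedge P^{m-1}$ in the exterior algebra gives
$$ \Pf\bigl(P(s) - \alpha \wedge \beta\bigr) \,\,=\,\, \Pf P(s) \,-\, \beta\bigl(\kappa_0 + \kappa_1 s + \cdots + \kappa_{m-1}s^{m-1}\bigr). $$
The vectors $\kappa_l \in \ker \alpha$ are polynomial functions of $(P_1,P_2)$. They can be any linearly independent $m$-tuple.
Indeed, in coordinates $x_0,\ldots,x_{m-1},y_1,\ldots,y_{m-1}$ on $\ker \alpha$, let $P(s)$ restrict to $\sum_{l=1}^{m-1} (x_l - s x_{l-1}) \wedge y_l$.
Then the $\kappa_l$ are the basis vectors dual to the $x_l$, up to a common non-zero factor. The group
${\rm SL}(\ker \alpha)$ is transitive on independent $m$-tuples.

We claim that, for general $\kappa = (\kappa_0,\ldots,\kappa_{m-1})$, the linear map
$$ \Gamma \,\to\, \RR[s]_{\leq m}, \qquad \gamma \,\mapsto\, \bigl(\beta_1(\gamma) + s \beta_2(\gamma)\bigr)\bigl( {\textstyle \sum_l} \kappa_l s^l \bigr) $$
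is surjective. If it is not, then some $\Lambda = (\Lambda_0: \cdots :\Lambda_m) \in \PP^m_\RR$ satisfies
\begin{equation}
\label{eq:Lambda}
\sum_{l=0}^{m-1} \bigl(\Lambda_l \beta_1(\gamma) + \Lambda_{l+1} \beta_2(\gamma)\bigr)(\kappa_l) \,=\, 0 \qquad \hbox{for all $\gamma \in \Gamma$.}
\end{equation}
Fix $\Lambda$. If some pair $(\Lambda_l,\Lambda_{l+1})$ gives an injective map, then (\ref{eq:Lambda}) imposes at least $m+1$
independent linear conditions on $\kappa$. Otherwise each pair is zero or has one of the exceptional ratios.
Exceptional pairs have no zero entry, and consecutive pairs overlap, so all pairs are exceptional.
This leaves finitely many $\Lambda$, and each imposes at least one condition. Since $\Lambda$ has only $m$ parameters,
the tuples $\kappa$ that satisfy (\ref{eq:Lambda}) for some $\Lambda$ lie in a proper subvariety. This proves the claim.

For general $(P_1,P_2)$ we can thus choose $\gamma$ so that the Pfaffian of the new pencil has $m$ distinct real roots.
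The kernels at these roots are independent and have dimension at least two. Hence they are $m$ planes with direct sum $W$.
They are pairwise orthogonal for both forms, and the pencil has rank one on each of them.
\end{proof}

We now construct the decomposition.

\begin{proposition} \label{prop:construct}
Let $n = 2k$ and let $T_0$ have matrix rank $2d$. Suppose that (\ref{eq:theta}) holds on a subspace $N$ of dimension $2t$.
If $d \geq 6t+1$ and $2d \geq k+5t+3$, then $T \in \rho_{d+k-t}(X)$.
\end{proposition}

\begin{proof}
Write $\omega = T_0$ and $Z = \ker \omega$, so that $V/Z$ is symplectic of dimension $2d$. Orthogonality refers to $\omega$.
Let $\theta_0 : N \to V$ be the inclusion, and set $G_{ab}(u,v) = \omega(\theta_a u,\theta_b v)$.
By (\ref{eq:theta}), all $G_{ab}$ are alternating. Equivalently, $G_{ab} = G_{ba}$. Consider the map
$$ \theta : N^3 \to V/Z, \qquad (u_0,u_1,u_2) \,\mapsto\, \theta_0 u_0 + \theta_1 u_1 + \theta_2 u_2 . $$
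The pullback $\theta^* \omega$ is the block matrix $(G_{ab})$.

\smallskip

{\em Step 1: We may assume that $\theta$ is injective and $G_{00}$ is non-degenerate.}
Any small perturbation $\theta'_a$ of the three maps that preserves $G_{ab} = G_{ba}$ comes from a net $T'$ near $T$.
Namely, keep $T'_0 = \omega$. For $a=1,2$, let $T'_a$ agree with $T_a$ on a fixed complement of $N$, and set
$T'_a(\theta'_0 u,\cdot) = \omega(\theta'_a u,\cdot)$. This defines an alternating form because $G'_{a0}$ is alternating.
The net $T'$ satisfies (\ref{eq:theta}) on $\theta'_0(N)$. Since $\rho_{d+k-t}(X)$ is closed, such perturbations are allowed.

Suppose that $\ker \theta$ has dimension $c$. The orthogonal complement of the image of $\theta$ contains a non-degenerate subspace
of dimension $2d - 2(6t-c) \geq 2c$, and that subspace meets the image trivially. Choose an isotropic subspace $L$ of
dimension $c$ in it, and a map $\eta : N^3 \to L$ that is injective on $\ker \theta$. For $\epsilon \neq 0$, the map $\theta + \epsilon \eta$
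is injective and has the same $G_{ab}$. At an injective $\theta$, the map $\theta \mapsto \theta^*\omega$ is a submersion to the
space of alternating forms on $N^3$. So we can also make $G_{00}$ non-degenerate while fixing the other blocks.

\smallskip

{\em Step 2: A block diagonal net that agrees with $T$ on $N \times V$.}
Choose six general points $p_l = (p_{l0},p_{l1},p_{l2}) \in \RR^3$ with $p_{l0} = 1$. They lie on no conic, so there are unique alternating forms
$g_1,\ldots,g_6$ on $N$ with
\begin{equation}
\label{eq:six}
G_{ab} \,=\, \sum_{l=1}^6 p_{la}\, p_{lb}\, g_l \qquad \hbox{for all $a,b$.}
\end{equation}
Up to scaling, $g_l = \sum c_{ab} G_{ab}$, where $\sum c_{ab}x_ax_b$ is the conic through the other five points.
This is a general conic, and $G_{00}$ is non-degenerate. Hence each $g_l$ is non-degenerate.

Let $U$ be the orthogonal sum of the six symplectic spaces $(N,g_l)$. The map
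$$ \iota : N^3 \to U, \qquad (u_0,u_1,u_2) \,\mapsto\, (p_{l0}u_0 + p_{l1}u_1 + p_{l2}u_2)_{l=1,\ldots,6} $$
is injective. By (\ref{eq:six}), it pulls the form on $U$ back to $\theta^*\omega$. Since $\dim U = 12t < 2d$, the space $U$ embeds isometrically in $V/Z$.
By Witt's extension theorem, we can choose the embedding so that it carries $\iota$ to $\theta$. We split the non-zero space $U^\perp$ into
symplectic planes, and obtain an orthogonal decomposition
$$ V/Z \,\,=\,\, U_1 \oplus \cdots \oplus U_6 \,\oplus\, U_7 \oplus \cdots \oplus U_f \,\oplus\, H . $$
Here $U_1,\ldots,U_6$ are the summands of $U$, and the others are planes. Let $\omega_l$ and $\omega_H$ be the components of $\omega$,
viewed as forms on $V$. Choose further general points $p_7,\ldots,p_f$ with first coordinate $1$, and define
$$ S \,\,=\,\, \sum_{l=1}^f p_l \otimes \omega_l \,+\, (1,0,0) \otimes \omega_H . $$
The net $S$ has real rank at most $d$, and $S_0 = \omega$. For $u \in N$, the vector $\theta_a u$ lies in $U$, and its component in $U_l$
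is $p_{la}$ times that of $u$. Therefore
\begin{equation}
\label{eq:rows}
S_a(u,\cdot) \,=\, \omega(\theta_a u,\cdot) \,=\, T_a(u,\cdot) \qquad \hbox{for all $u \in N$.}
\end{equation}
We conclude that $T = S + (0,P_1,P_2)$, where $P_1,P_2$ are alternating forms on $W = V/N$.

\smallskip

{\em Step 3: Making the eigenvalues of the pencil real.}
We have $\dim W = 2m$ with $m = k-t$. The hypotheses and $d \leq k$ give $m \geq 4t+3$. Let $\Gamma \subset V/Z$ be the orthogonal
complement of $\theta(N^3) \oplus H$. Its dimension is $2d-6t-2 \geq m+1$. Fix a non-zero $h \in H$, and put
$$ \alpha = \omega(h,\cdot) \qquad \hbox{and} \qquad \beta_a(\gamma) = S_a(\gamma,\cdot) \quad \hbox{for $\gamma \in \Gamma$ and $a = 1,2$.} $$
These linear forms vanish on $N$, by $H \perp U$ and (\ref{eq:rows}). So they lie in $W^*$.

Since $\omega(h,\gamma) = 0$, the map $\,v \mapsto v + \omega(h,v)\gamma + \omega(\gamma,v)h\,$ on $V/Z$ preserves $\omega$.
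Since $h$ lies in the kernels of $S_1$ and $S_2$, it pulls $S$ back to
$$ S^\gamma \,\,=\,\, S + \bigl(0,\, \alpha \wedge \beta_1(\gamma),\, \alpha \wedge \beta_2(\gamma)\bigr). $$
Hence $S^\gamma$ has real rank at most $d$ for every $\gamma \in \Gamma$, and
\begin{equation}
\label{eq:final}
T \,\,=\,\, S^\gamma + \bigl(0,\, P_1 - \alpha \wedge \beta_1(\gamma),\, P_2 - \alpha \wedge \beta_2(\gamma)\bigr).
\end{equation}

We check the hypothesis of Lemma~\ref{lem:poles}. The form $\lambda \beta_1(\gamma) + \mu \beta_2(\gamma)$ vanishes on $H$, while $\alpha$ does not.
So it vanishes on $\ker \alpha$ only if it is zero. This happens exactly when $\gamma$ lies in the sum of those $U_l$ for which
$\lambda p_{l1} + \mu p_{l2} = 0$. As the points $p_l$ are general, there is at most one such $l$. There is none except for finitely many
ratios, all with $\lambda\mu \neq 0$. Finally, $\Gamma$ is not contained in any $U_l$, because $\dim \Gamma \geq 4t+4$.

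After an arbitrarily small perturbation of $(P_1,P_2)$, with $S$ fixed, the lemma gives $\gamma$ for which the last summand in
(\ref{eq:final}) has real rank at most $m$. Hence $T \in \rho_{d+m}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The only-if direction is Lemma~\ref{lem:necessary}. For the if direction, put $n = 2k$ and $j = n-r$. The bound on $r$ says that $k \geq 6j+3$.
Suppose first that $\dim \ker T_0 \leq 2j$. Lemma~\ref{lem:N} gives a subspace $N$ of dimension $2t$, where $0 \leq t \leq j$, and $T_0$ has
rank $2d$ with $d = k-j+t$. The two inequalities in Proposition~\ref{prop:construct} read
$$ k \geq j+5t+1 \qquad \hbox{and} \qquad k \geq 2j+3t+3 . $$
Both hold, and $d+k-t = r$. Hence $T \in \rho_r(X)$.
If $\dim \ker T_0 > 2j$ then $T$ is a limit of nets whose first matrix has a kernel of dimension exactly $2j$.
These lie in $\rho_r(X)$, by Proposition~\ref{prop:construct} with $N = 0$.
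\end{proof}

\begin{example}
If $T_0$ is invertible then the Schur complement of the lower right $2n \times 2n$-block in (\ref{eq:koszul}) is, up to sign, the symmetric matrix
$$ C \,=\, T_1 T_0^{-1} T_2 - T_2 T_0^{-1} T_1 . $$
That block has inertia $(n,n)$. Take $n = 120$. There are $31$ typical ranks, from $90$ to $120$.
Let $s$ be the larger of $\pos C$ and $\negi C$. Whenever $s \geq 101$, the real border rank of $T$ equals $60 + \lceil s/2 \rceil$.
\end{example}

As in \cite{SS}, the {\em algebraic boundary} $\partial_{\rm alg}(\rho_r(X))$ is the Zariski closure of the topological boundary of $\rho_r(X)$.
In our range it does not depend on $r$.

\begin{corollary} \label{cor:boundary}
Let four divide $n$ and let $(11n+6)/12 \leq r < n$. Then $\partial_{\rm alg}(\rho_r(X))$ is the irreducible hypersurface $\{\det K(T) = 0\}$.
\end{corollary}

\begin{proof}
The inertia is locally constant where $\det K(T) \neq 0$, so the boundary lies in this hypersurface.
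By Theorem~\ref{thm:typical}, both $\rho_r(X)$ and its complement have interior points. Hence the boundary has codimension one.
It remains to prove irreducibility; compare \cite{DHO}.

We sort the complex kernel vectors $(u_0,u_1,u_2)$ by the dimension of the span of the $u_a$. Each of the three classes is an orbit of
${\rm GL}(3) \times {\rm GL}(n)$. The vector $(u_0,0,0)$ imposes the $2n-2$ conditions $T_1u_0 = T_2u_0 = 0$, and its orbit has projective
dimension $n+1$. The vector $(u_0,u_1,0)$ imposes the $3n-3$ conditions $T_2u_0 = T_2u_1 = 0$ and $T_1u_0 = T_0u_1$, and its orbit has
projective dimension $2n+1$. So these two classes account for nets in codimension at least $n-4 \geq 2$.
The hypersurface is therefore the closure of the image of a vector bundle over the third orbit, which is irreducible.
\end{proof}

\section{Hermitian Tensors and Biquadratic Forms} \label{sec:hermitian}

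We now turn to Segre varieties, with real structures that exchange pairs of factors.
First consider $\PP^2 \times \PP^{n-1} \times \PP^{n-1}$. The real tensors are the triples of Hermitian $n \times n$-matrices.
Those of rank one are $p \otimes vv^*$, where $p \in \RR^3$ and $v \in \CC^n$.

\begin{theorem} \label{thm:hermnets}
Every triple of Hermitian $n \times n$-matrices has real border rank at most $2n$.
If $n$ is even then the typical ranks are precisely $\,3n/2,\ldots,2n$.
\end{theorem}

\begin{proof}
Let $T$ be general. The polynomial $\det(T_1+sT_2)$ is real and has distinct roots $z_1,\ldots,z_n$. The kernel vectors $x_1,\ldots,x_n$ at these
roots form a basis of $\CC^n$. Write $l'$ for the index with $z_{l'} = \bar z_l$. The residue of $(T_1+sT_2)^{-1}$ at $z_l$ is
$c_l x_l x_{l'}^*$ with $c_l \neq 0$. Therefore
$$ \det(T_1 - vv^* + sT_2) \,\,=\,\, \det(T_1+sT_2) \cdot \Bigl( 1 - \sum_{l=1}^n \frac{c_l\, (v^*x_l)\, \overline{(v^*x_{l'})}}{s-z_l} \Bigr). $$
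The numbers $v^*x_l$ can be chosen freely. We take them to be zero at the real roots. The residues at the roots in the upper half plane
are still arbitrary, so we can replace the non-real roots by any real numbers; compare \cite{WJ}.
Thus, for an open set of $v$, the pencil $(T_1-vv^*,T_2)$ has distinct real roots. Such a pencil is diagonal in a suitable basis, so it has real rank at most $n$.
We may assume $v^*T_0^{-1}v \neq 0$. If $c$ is the reciprocal of this number then $T_0 - c\,vv^*$ has rank $n-1$. Hence
$$ T \,\,=\,\, (c,1,0) \otimes vv^* \,+\, (T_0 - c\,vv^*,0,0) \,+\, (0,T_1-vv^*,T_2) $$
has real rank at most $1+(n-1)+n = 2n$.

Let $n$ be even. The generic rank of $3 \times n \times n$-tensors is $3n/2$, by Strassen \cite{Str}.
The imaginary part of a Hermitian form on $\CC^n$ is an alternating form on $\RR^{2n}$, and $vv^*$ gives a decomposable form.
So taking imaginary parts does not increase real border rank. Let $T_a = -\sigma_a \otimes I_{n/2}$, where $\sigma_0,\sigma_1,\sigma_2$ are the three Pauli matrices.
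The imaginary part of $T$ is the quaternion net on $\RR^{2n}$ with $J_a = \sqrt{-1}\, T_a$. By Example~\ref{ex:quaternion}, $T$ has real border
rank at least $2n$. Now apply Theorem~\ref{thm:interval}.
\end{proof}

Next consider $\PP^1 \times \PP^{n-1} \times \PP^1 \times \PP^{n-1}$. The real tensors are the Hermitian operators on $\CC^2 \otimes \CC^n$.
Those of rank one are $\pm\, ww^* \otimes vv^*$, and real rank is known as {\em Hermitian rank}.
Nie and Yang \cite[\S 2.3]{NY} asked whether a space of Hermitian tensors has a unique typical rank, and what the largest typical rank is.

\begin{theorem} \label{thm:qubit}
If $n$ is even then the typical ranks of Hermitian operators on $\CC^2 \otimes \CC^n$ are precisely $\,2n,\ldots,3n$.
If $n$ is odd then they are $\,2n,\ldots,3n-1$ and possibly $3n$.
\end{theorem}

\begin{proof}
A general complex tensor of this format is a matrix of rank $2n$, and it is a sum of two pencils of rank $n$. So the generic rank is $2n$.

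Write a Hermitian operator in $n \times n$-blocks, with first block row $(T_0,\, T_1 + \sqrt{-1}\,T_2)$, where the $T_a$ are Hermitian.
By Theorem~\ref{thm:hermnets}, after a small perturbation, $(T_0,T_1,T_2)$ is a sum of $2n$ terms $p \otimes vv^*$ with $p_0 \neq 0$.
For each of these we subtract the rank one tensor
$$ p_0 \begin{pmatrix} 1 & z \\ \bar z & |z|^2 \end{pmatrix} \otimes vv^*, \qquad \hbox{where } z = (p_1 + \sqrt{-1}\,p_2)/p_0 . $$
Only the lower right block remains, and it needs at most $n$ terms. So all real border ranks are at most $3n$.

For the lower bound we use the partial transpose $M \mapsto M^\Gamma$ on the factor $\CC^2$, as in the study of two-qubit states in \cite{STV}.
It sends $ww^* \otimes vv^*$ to a tensor of the same form. Hence every decomposition of $M$ has at least $\pos(M)$ positive terms and at least
$\negi(M^\Gamma)$ negative terms. The sum of these two numbers is therefore a lower bound for the real border rank.

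Let $F$ be the operator on $\CC^2 \otimes \CC^2$ that swaps the factors. Then $2F-I$ has eigenvalues $1,1,1,-3$, and its partial transpose has
eigenvalues $3,-1,-1,-1$. For even $n$, the operator $M = (2F-I) \otimes I_{n/2}$ has $\pos(M) = \negi(M^\Gamma) = 3n/2$, so the bound is $3n$.
For odd $n$, take this operator on $\CC^2 \otimes \CC^{n-1}$ and add the identity on $\CC^2 \otimes \CC$. The bound is then $3(n-1)+2$.
Theorem~\ref{thm:interval} completes the proof.
\end{proof}

Our last example is a Segre--Veronese variety with its usual real structure. Let $X$ be $\PP^2 \times \PP^{n-1}$, embedded by forms of bidegree $(2,2)$.
Here the extra typical ranks come from a non-negative form that is not a sum of squares.

\begin{proposition}
Let $n$ be divisible by three. Every integer from $3n$ to $3n + \lceil n/9 \rceil$ is a typical rank in $S^2\RR^3 \otimes S^2\RR^n$.
\end{proposition}

\begin{proof}
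We regard tensors as linear functionals on biquadratic forms $f = \sum f_{ij}(x)y_iy_j$. Those of rank one are the point evaluations and their negatives.
For each $i$, choose three general points $p \in \PP^2$, and consider the points $(p,e_i) \in X$. Suppose that $f$ is singular at these $3n$ points.
Then each conic $f_{ii}$ is singular at three general points, and each $f_{ij}$ with $i \neq j$ vanishes at six general points. So $f = 0$,
and the generic rank is at most $3n$ by Terracini's Lemma.

Choi \cite{Choi} found a non-negative biquadratic form $\phi$ on $\RR^3 \times \RR^3$ that is not a sum of squares. The sums of squares form a closed convex cone.
Hence there is a functional $\tau$ with $\tau(\phi) < 0$ that is positive on all non-zero squares. Write $\RR^n$ as a sum of $n/3$ copies of $\RR^3$,
and let $T(f)$ be the sum of the values of $\tau$ on the corresponding restrictions of $f$. Consider the two quadratic forms
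$$ b \,\mapsto\, T(b^2) \quad \hbox{on bilinear forms,} \qquad\quad M \,\mapsto\, T\bigl(\phi(x,My)\bigr) \quad \hbox{on $3 \times n$-matrices.} $$
The first has $3n$ positive eigenvalues. The second is negative definite on the $n/3$-dimensional space of matrices $M = (c_1I_3, \ldots, c_{n/3}I_3)$.
Both properties persist near $T$. For a point evaluation, the two forms are positive semidefinite, of ranks at most one and three.
So any decomposition of a tensor near $T$ has at least $3n$ positive terms and at least $n/9$ negative terms. We conclude by Theorem~\ref{thm:interval}.
\end{proof}

\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AW} H.~Abo and J.~Wan: On Waring's problem for systems of skew-symmetric forms, {\em Linear Algebra Appl.} {\bf 439} (2013).

\bibitem{BDG} K.~Baur, J.~Draisma and W.~de Graaf: Secant dimensions of minimal orbits: computations and conjectures, {\em Experiment. Math.} {\bf 16} (2007).

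\bibitem{BBO} A.~Bernardi, G.~Blekherman and G.~Ottaviani: On real typical ranks, {\em Boll. Unione Mat. Ital.} {\bf 11} (2018).

\bibitem{BBL} D.~Bernstein, G.~Blekherman and K.~Lee: Typical ranks in symmetric matrix completion, {\em J. Pure Appl. Algebra} {\bf 225} (2021).

\bibitem{Ble} G.~Blekherman: Typical real ranks of binary forms, {\em Found. Comput. Math.} {\bf 15} (2015).

\bibitem{BS} G.~Blekherman and R.~Sinn: Real rank with respect to varieties, {\em Linear Algebra Appl.} {\bf 505} (2016).

\bibitem{BT} G.~Blekherman and Z.~Teitler: On maximum, typical and generic ranks, {\em Math. Ann.} {\bf 362} (2015).

\bibitem{Choi} M.-D.~Choi: Positive semidefinite biquadratic forms, {\em Linear Algebra Appl.} {\bf 12} (1975).

\bibitem{CBDC} P.~Comon, J.~ten Berge, L.~De Lathauwer and J.~Castaing: Generic and typical ranks of multi-way arrays, {\em Linear Algebra Appl.} {\bf 430} (2009).

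\bibitem{DHO} N.~Daleo, J.~Hauenstein and L.~Oeding: Computations and equations for Segre--Grassmann hypersurfaces, {\tt arXiv:1408.2105}.

\bibitem{Joy} D.~Joyce: {\em Compact Manifolds with Special Holonomy}, Oxford University Press, 2000.

\bibitem{NY} J.~Nie and Z.~Yang: Hermitian tensor decompositions, {\em SIAM J. Matrix Anal. Appl.} {\bf 41} (2020), {\tt arXiv:1912.07175}.

\bibitem{STV} A.~Sanpera, R.~Tarrach and G.~Vidal: Local description of quantum inseparability, {\em Phys. Rev.~A} {\bf 58} (1998).

\bibitem{SS} A.~Seigal and B.~Sturmfels: Real rank two geometry, {\em J. Algebra} {\bf 484} (2017).

\bibitem{Str} V.~Strassen: Rank and optimal computation of generic tensors, {\em Linear Algebra Appl.} {\bf 52/53} (1983).

\bibitem{tBK} J.~ten Berge and H.~Kiers: Simplicity of core arrays in three-way principal component analysis and the typical rank of $p \times q \times 2$ arrays, {\em Linear Algebra Appl.} {\bf 294} (1999).

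\bibitem{WJ} A.~Wang and R.~Jiang: New notions of simultaneous diagonalizability of quadratic forms with applications to QCQPs, {\tt arXiv:2101.12141}.

\bibitem{WW} R.~Wasson and H.~Woerdeman: The normal defect of some classes of matrices, {\tt arXiv:1211.4145}.

\end{thebibliography}
\end{small}

\end{document}
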